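\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newcommand{\Test}{\operatorname{Test}}

\title{A short proof that triangle-free planar graphs\\ can be 3-colored in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kawarabayashi and Thomas proved that triangle-free planar graphs can be $3$-colored in linear time. We give a shorter proof, which also covers their extension to a precolored facial cycle of length at most five. It uses three reductions and one count of corners. The only external results needed are Euler's formula and a linear-time planar embedding algorithm. In particular, Gr\"otzsch's theorem is not assumed.
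\end{abstract}

\section{Introduction}

Gr\"otzsch~\cite{Gro} proved that every triangle-free planar graph is $3$-colorable. We give a new proof of the following algorithmic version.

\begin{theorem}[Dvo\v{r}\'ak, Kawarabayashi and Thomas~\cite{DKT}]\label{thm:main}
There is a deterministic algorithm that $3$-colors a given triangle-free planar graph on $n$ vertices in time $O(n)$. Moreover, given a triangle-free plane graph and a proper $3$-coloring of a facial cycle of length at most five, that coloring can be extended to the whole graph in time $O(n)$.
\end{theorem}

\paragraph{Previous work.}
Short proofs of Gr\"otzsch's theorem were given by Thomassen~\cite{Tho94,Tho03}, Kostochka and Yancey~\cite{KY}, and Dvo\v{r}\'ak~\cite{Dvo}. These papers do not give linear-time algorithms. Thomassen's proofs lead to quadratic time, which Kowalik~\cite{Kow} improved to $O(n\log n)$.

To our knowledge, the proof in~\cite{DKT} is still the simplest known proof of Theorem~\ref{thm:main}, and later algorithms do not replace it. Postle's linear-time $3$-list-coloring algorithm~\cite{Pos} requires girth at least five. The algorithms of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKrT} for surfaces take quadratic time to output a coloring, and that paper uses Theorem~\ref{thm:main} as a subroutine.

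\paragraph{What is new.}
The contribution is the proof. The difficulty in~\cite{DKT} is to check in constant time that a reduction creates no triangle. That algorithm cannot test whether two vertices of large degree are adjacent. Its configurations carry extra conditions so that no such test is needed, and proving that one of them always occurs takes a long discharging argument. We make three changes.

\begin{enumerate}
\item Every edge we insert has an end of bounded degree at the moment of insertion. Storing the edge at that end gives constant-time adjacency tests for \emph{all} pairs of vertices. Much weaker degree conditions then suffice.
\item One reduction, the fold, handles all the faces of length other than five that we need to reduce. One short argument shows that it applies.
\item The remaining degree conditions are captured by a single notion, that of a good corner. A $4$-face with one good corner or a $5$-face with four gives a reduction, and counting good corners finds such a face.
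\end{enumerate}

\begin{center}
\begin{tabular}{lll}
\hline
 & Proof in \cite{DKT} & This proof\\
\hline
Types of reduction & six & three\\
Large degree means & at least $60$ & at least $6$\\
Existence of a reduction & six discharging rules, a case analysis, & one count\\
 & and a second count of exceptional $4$-faces & \\
\hline
\end{tabular}
\end{center}

\paragraph{What is borrowed.}
From~\cite{DKT} we keep the scheme of local reductions driven by a list of candidates, and the device of working inside an innermost short cycle. Identifying two vertices across a face is classical. The pentagon reduction is that of Dvo\v{r}\'ak~\cite{Dvo}, with degree bounds added. Our count uses an idea found in both~\cite{DKT} and~\cite{Dvo}: a vertex pays for the face that lies beyond a neighbor of degree three. Testing adjacency by storing each edge at one of its ends is standard; see Chrobak and Eppstein~\cite{CE} and, for changing graphs, Brodal and Fagerberg~\cite{BF}. In our setting no stored edge ever has to be moved.

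\paragraph{Conventions.}
Graphs are finite and simple, and $d(v)$ is the degree of $v$. An embedding is given by the cyclic order of the edges at each vertex. Faces are taken separately in each component and are identified with their boundary walks. We write $|W|$ for the number of edges of a path or face $W$, counted with multiplicity.

A \emph{corner} at $w$ is an occurrence of three consecutive vertices $vwu$ on a face, read in either direction. A face $f$ has $|f|$ corners, and there are $d(w)$ corners at $w$. Clearly,
\begin{equation}\label{eq:corner}
\text{if $d(w)\ge3$, then a path $vwu$ is a corner of at most one face.}
\end{equation}
For a connected plane graph, Euler's formula reads
\begin{equation}\label{eq:euler}
\sum_v (d(v)-4)+\sum_f(|f|-4)=-8.
\end{equation}
If a triangle-free plane graph has minimum degree at least two, then its faces have length at least four, and those of length four or five are cycles. We use two standard consequences of Euler's formula. Every nonempty triangle-free planar graph has a vertex of degree at most three, and every plane graph of minimum degree at least three has a face of length at most five.

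\section{Three reductions}

Let $G$ be a triangle-free plane graph. A vertex is \emph{small} if its degree is at most five. To \emph{merge} a vertex $a$ into a nonadjacent vertex $b$, remove $a$ and join $b$ to those neighbors of $a$ to which it is not yet adjacent. The \emph{reductions} are the following.

\begin{description}
\item[Deletion.] Suppose $v$ has degree one or two. Remove $v$.

\item[Fold.] Let $v$ have degree three and let $vwu$ be a corner with $u\ne v$. Suppose that
\begin{itemize}
\item every neighbor of $v$ is small or adjacent to $u$, and
\item no path of length three joins $v$ to $u$.
\end{itemize}
Merge $v$ into $u$.

\item[Pentagon reduction.] Let $v_1v_2v_3v_4v_5$ be a face such that the vertices of $S=\{v_1,v_2,v_3,v_4\}$ have degree three. For $i\le4$, let $x_i$ be the neighbor of $v_i$ not on this face. Suppose that
\begin{itemize}
\item $x_1,x_2,x_3,x_4$ are small, distinct and pairwise nonadjacent, and
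\item in $G-S$, no path of length three joins $x_2$ to $x_3$, and no path of length two joins $x_1$ to~$x_4$.
\end{itemize}
Remove $S$, merge $x_3$ into $x_2$, and add the edge $x_1x_4$.
\end{description}

The \emph{pivot} of the reduction is $v$ in the first two cases and $v_1$ in the third. A reduction removes its pivot and at most four other vertices, and all removed vertices are small. Call the insertion or deletion of an edge a \emph{light update} if, in the graph containing that edge, one of its ends has degree at most eight.

\begin{lemma}\label{lem:reduce}
Let $G'$ be obtained from $G$ by a reduction. Then $G'$ is a triangle-free plane graph, and every $3$-coloring of $G'$ extends to a $3$-coloring of $G$. Apart from discarding the removed vertices, the reduction consists of $O(1)$ edge deletions followed by $O(1)$ edge insertions, all of them light updates.
\end{lemma}

\begin{proof}
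\emph{Embedding.} For a fold, draw the edge $vu$ across the corner $vwu$ and contract it. For a pentagon reduction, draw $v_1v_4$ inside the pentagon and erase the sides of the pentagon other than $v_2v_3$. Then contract the path $x_2v_2v_3x_3$ to a vertex and the path $x_1v_1v_4x_4$ to an edge. When parallel edges arise, keep the one that was already incident with $u$ or $x_2$.

\emph{Triangles.} Suppose that merging $a$ into $b$ in a triangle-free graph creates a triangle $bxy$. Then $x$ and $y$ were not both adjacent to $a$, nor both to $b$, so a path of length three joined $a$ to $b$. Our hypotheses exclude this. The edge $x_1x_4$ creates no triangle either, since its ends have no common neighbor in $G-S$ and are not adjacent to the merged vertex.

\emph{Coloring.} For a deletion, give $v$ a color missing from its neighbors. For a fold, give $v$ the color of $u$. For a pentagon reduction, we use the following remark twice. If $p$ and $q$ are distinct colors, then any two distinct colors can be ordered so that the first is not $p$ and the second is not $q$. Since $x_1$ and $x_4$ have distinct colors, we can properly give $v_1$ and $v_4$ the two colors not used on $v_5$, one each. Next give $x_3$ the color of $x_2$. Since $v_1$ and $v_4$ have distinct colors, we can properly give $v_2$ and $v_3$ the two colors not used on $x_2$, one each.

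\emph{Updates.} Each deleted edge is incident with a removed vertex, which is small. A fold inserts only edges $ux$ where $x$ is small and has just lost the edge $xv$. A pentagon reduction inserts only edges at $x_1$ or $x_2$, whose degrees in $G'$ are at most $5$ and $4+4$, respectively.
\end{proof}

\section{A reduction always exists}

\begin{lemma}\label{lem:exists}
Let $G$ be a connected triangle-free plane graph whose outer face is a cycle $B$ of length at most five. Suppose that $G\ne B$ and that every vertex not on $B$ has degree at least three. Then $G$ has a reduction that removes no vertex of $B$.
\end{lemma}

\begin{proof}
Suppose that there is no such reduction.

\medskip\noindent\textbf{Step 1: an innermost short cycle.}
Let $Z$ be a cycle of length at most six. If exactly one vertex lies inside $Z$, then that vertex has at least three pairwise nonadjacent neighbors on $Z$. If $Z$ has a chord, the chord splits it into two cycles of length at least four. Hence:
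\begin{itemize}
\item[$(*)$] If $Z$ has a chord or has exactly one vertex inside, then $Z$ has length six, and each of its vertices lies on a $4$-cycle whose vertices are on or inside $Z$.
\end{itemize}

A \emph{ring} is a chordless cycle of length at most six with at least two vertices inside. Since $G\neq B$, statement $(*)$ shows that $B$ is a ring. Choose a ring $C$ whose closed disk is minimal under inclusion, and let $H$ be the subgraph drawn in that disk. Then $H$ is connected, and it is an induced subgraph of $G$ because $C$ is chordless.

Call the vertices and faces inside $C$ \emph{interior}. An interior vertex is not on $B$, and all its edges and faces belong to $H$. Each of its neighbors has degree at least three, since a neighbor on $C$ is also incident with two edges of $C$.

\begin{claim}\label{cl:cycle}
Let $Z$ be a cycle of $H$ of length at most six through an interior vertex $v$. Then $Z$ is a face, unless $Z$ has length six and $v$ lies on a $4$-face.
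\end{claim}

Since $Z\ne C$, the cycle $Z$ is not a ring. So either it is chordless with no vertex inside, and hence is a face, or $(*)$ applies. This proves the claim for lengths four and five. When $(*)$ applies, $v$ lies on a $4$-cycle of $H$, and we have just seen that this $4$-cycle is a face. This proves Claim~\ref{cl:cycle}.

\medskip\noindent\textbf{Step 2: good corners.}
Call a vertex \emph{free} if it is interior and small. Call a corner $avb$ \emph{good} if $v$ is an interior vertex of degree three whose third neighbor, the one other than $a$ and $b$, is free.

\begin{claim}\label{cl:fold}
No $4$-face has a good corner. If an interior vertex of degree three has three free neighbors, then every face containing it has length five.
\end{claim}

Let $v$ be an interior vertex of degree three, and let $vwu$ be a corner of a face $f$. Suppose that every neighbor of $v$ is free or adjacent to $u$. We show that $|f|=5$. This gives both assertions; for the first, take $u$ opposite to $v$ on the $4$-face.

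We have $u\ne v$ because $d(w)\ge3$. Since $v$ cannot be folded into $u$, there is a path $vxyu$. As $G$ is triangle-free, $w\notin\{x,y\}$ and $x$ is not adjacent to $u$. Thus $x$ is free, and so its neighbor $y$ lies in $H$. The vertices $w$ and $u$ lie on the interior face $f$, and $H$ is induced. Therefore $vxyuw$ is a $5$-cycle of $H$. It is a face by Claim~\ref{cl:cycle}. This face has the corner $vwu$, so it equals $f$ by~\eqref{eq:corner}. This proves Claim~\ref{cl:fold}.

\begin{claim}\label{cl:pent}
No $5$-face has four good corners.
\end{claim}

Suppose that $f=v_1v_2v_3v_4v_5$ has good corners at the vertices of $S=\{v_1,v_2,v_3,v_4\}$. For $i\le 4$, let $x_i$ be the third neighbor of $v_i$. It is not on $f$, since $G$ is triangle-free. The vertices of $S$ and all the $x_i$ are free. By Claim~\ref{cl:fold}, every face containing $v_2$ or $v_3$ has length five. Any other face meeting $S$ has the corner $x_1v_1v_5$ or $x_4v_4v_5$, and these corners are good. Hence no $4$-face meets $S$.

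For $1\le i<j\le4$, let $Q$ be the walk $x_iv_i\cdots v_jx_j$ that follows the shorter arc of $f$. Its length is three if $j=i+1$, and four otherwise. Let $P$ be a path from $x_i$ to $x_j$ in $G-S$, possibly of length zero. We show that
\begin{equation}\label{eq:paths}
\text{if $|P|+|Q|\le6$, then $j=i+1$ and $|P|=2$.}
\end{equation}
The only inner vertex of $Q$ that could lie on $P$ is $v_5$, when $(i,j)=(1,4)$. But then $|P|\le2$, so $x_1v_1v_5$ would be a triangle. Thus $P\cup Q$ is a cycle. It lies in $H$, because $H$ is induced and $P$ has interior ends and length at most three. By Claim~\ref{cl:cycle} it is a face, and it differs from $f$ because it contains $x_i$. By~\eqref{eq:corner} it cannot contain two consecutive edges of $f$, so $j=i+1$. It therefore contains $v_2$ or $v_3$ and has length five. This proves~\eqref{eq:paths}.

Taking $|P|\le1$ in~\eqref{eq:paths} shows that the $x_i$ are distinct and pairwise nonadjacent. The same statement excludes $|P|=3$ for $(i,j)=(2,3)$ and $|P|=2$ for $(i,j)=(1,4)$. So the pentagon reduction applies, and it removes only interior vertices. This contradiction proves Claim~\ref{cl:pent}.

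\medskip\noindent\textbf{Step 3: the count.}
For an interior face $f$, let $g(f)$ be its number of good corners, and put
\[
\varepsilon(f)=g(f)-3(|f|-4).
\]
Then $\varepsilon(f)\le0$. This follows from Claim~\ref{cl:fold} if $|f|=4$, from Claim~\ref{cl:pent} if $|f|=5$, and from $g(f)\le|f|$ if $|f|\ge6$.

Let $k\le6$ be the length of $C$ and let $I$ be the set of interior vertices. Call an edge between $C$ and $I$ a \emph{spoke}, and let $s\ge1$ be the number of spokes. We bound $\sum_f\varepsilon(f)$ from both sides. All sums over $f$ range over interior faces.

\emph{Lower bound.} Good corners correspond bijectively to pairs $(v,x)$ in which $v\in I$ has degree three and $x$ is a free neighbor of $v$. If $x$ is allowed to be any neighbor, each such $v$ gives $3=3(4-d(v))$ pairs. At most $s$ of all these pairs have $x$ on $C$. An interior vertex $x$ that is not small occurs in at most $d(x)\le3(d(x)-4)$ of them. Hence
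\[
\sum_f g(f)\ \ge\ 3\sum_{v\in I}(4-d(v))-s.
\]
In~\eqref{eq:euler} applied to $H$, the vertices of $C$ contribute $s-2k$ and the outer face contributes $k-4$. So
\[
\sum_f(|f|-4)=\sum_{v\in I}(4-d(v))+k-s-4.
\]
Together these give
\begin{equation}\label{eq:lower}
\sum_f\varepsilon(f)\ \ge\ 2s-3k+12\ \ge\ 2s-k.
\end{equation}

\emph{Upper bound.} Let $T$ be the set of interior faces that meet $C$. Since $C$ is chordless and has a spoke, every face in $T$ also meets $I$, and so traverses spokes at least twice. Each spoke is traversed twice in total, so $|T|\le s$.

For $f\in T$, let $c(f)$ be the number of its corners at vertices of $C$. Then $\sum_{f\in T}c(f)=k+s$. If $|f|=4$, then $\varepsilon(f)=0\le3-c(f)$. If $|f|\ge5$, then, since corners on $C$ are not good,
\[
\varepsilon(f)\le |f|-c(f)-3(|f|-4)<3-c(f).
\]
Therefore
\begin{equation}\label{eq:upper}
\sum_f\varepsilon(f)\ \le\ \sum_{f\in T}(3-c(f))\ \le\ 3s-(k+s)\ =\ 2s-k.
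\end{equation}

By~\eqref{eq:lower}, equality holds throughout~\eqref{eq:upper}. So every face in $T$ is a $4$-face with exactly one interior vertex. Let $z$ be the interior end of a spoke. If a face contains a spoke at $z$, then its other edge at $z$ is also a spoke. Going around $z$, we see that every face at $z$ is bounded by two spokes and a path of $C$. These faces fill the disk bounded by $C$, so $I=\{z\}$. But a ring has at least two vertices inside, a contradiction.
\end{proof}

\begin{corollary}\label{cor:exists}
Every triangle-free plane graph with at least one edge has a reduction.
\end{corollary}

\begin{proof}
Take a component with an edge. If no deletion applies, the component has minimum degree at least three, and hence a face of length at most five. Make that face the outer face and apply Lemma~\ref{lem:exists}.
\end{proof}

Lemma~\ref{lem:reduce} and Corollary~\ref{cor:exists} already prove Gr\"otzsch's theorem by induction.

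\section{The algorithm}

We now prove Theorem~\ref{thm:main}. If no embedding is given, compute one in linear time~\cite{HT,CNAO}. The record of an edge holds its two ends and, at each end, pointers to the previous and next edges in the cyclic order. The \emph{distance} between two edges is the least number of pointer steps leading from one to the other. Each record has four such pointers, so the edges within any fixed distance of a given edge can be listed in constant time, whatever the degrees are.

\paragraph{Adjacency queries.}
Each edge is \emph{owned} by one of its ends, and each vertex keeps a list of the edges it owns. We maintain that no vertex owns more than eight edges. Whether two vertices are adjacent can then be decided in constant time by reading their two lists.

To initialize, work in a copy of the graph. Repeatedly remove a vertex of degree at most three and let it own its remaining edges. With degree counters and a queue, this takes linear time. When an edge is deleted, remove it from its owner's list. When an edge is inserted by a light update, give it to an end that now has degree at most eight. That end owns at most eight edges, because it is incident with at most eight. No other list changes.

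\paragraph{Finding a reduction.}
For an edge $e$, the procedure $\Test(e)$ finds a reduction whose pivot is an end of $e$, or reports that there is none. Given one edge at a vertex, five pointer steps suffice to decide whether the vertex is small and, if so, to list its edges. In particular, deletions are recognized at once. For a pivot of degree three, there are at most six choices of the corner $vwu$ and at most six of the sequence $v_1,\dots,v_5$. We trace each choice by pointers and check the first condition of the corresponding reduction. If it holds, we check the second condition as follows.
\begin{itemize}
\item For a fold, the vertex $x$ of any path $vxyu$ is not adjacent to $u$, and so is small. For each such $x$, ask whether some neighbor of $x$ is adjacent to $u$.
\item For a pentagon reduction, list the neighbors in $G-S$ of the small vertices $x_i$. Compare the lists of $x_1$ and $x_4$, and ask whether a vertex in the list of $x_2$ is adjacent to one in the list of~$x_3$.
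\end{itemize}
Thus $\Test(e)$ takes constant time. Moreover, there is an absolute constant $r$ such that it accesses the graph only by reading records of edges at distance at most $r$ from $e$, and by asking adjacency queries about ends of those edges. A reduction that it finds can be carried out in constant time, since the proof of Lemma~\ref{lem:reduce} specifies locally where each new edge is placed.

\begin{lemma}\label{lem:local}
Suppose that a light update inserts or deletes an edge $h$. If an edge $e$ has distance more than $r+4$ from $h$ in the graph containing $h$, then the update does not change the outcome of $\Test(e)$.
\end{lemma}

\begin{proof}
Run $\Test(e)$ in the graph containing $h$. Every edge it reads has distance more than four from $h$, so its record is the same in both graphs. Let $p$ be an end of $h$ of degree at most eight. Every edge at $p$ is within distance four of $h$, so no query of the test involves $p$. All its queries therefore have the same answers in both graphs.
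\end{proof}

\paragraph{The main loop.}
The algorithm has three stages.
\begin{enumerate}
\item Put all edges on a stack $L$.
\item While $L$ is nonempty, pop an edge $e$. If $e$ has not been deleted and $\Test(e)$ finds a reduction, then log the vertices to be removed, with their neighbors, and carry out the reduction by light updates. At each update of an edge $h$, push onto $L$ all edges at distance at most $r+4$ from $h$ in the graph containing $h$.
\item Color the remaining vertices arbitrarily. Then go through the log backwards. For each reduction, extend the coloring to its removed vertices by trying the at most $3^5$ possibilities.
\end{enumerate}

\paragraph{Correctness.}
By Lemma~\ref{lem:reduce}, the graph stays plane and triangle-free. This also holds during a reduction, because deletions precede insertions.

Between iterations of stage~2, the stack $L$ contains every current edge at which the test succeeds. Indeed, this is true initially. A popped edge is already deleted, or fails the test, or is deleted together with the pivot. An inserted edge is pushed, and by Lemma~\ref{lem:local} so is every edge whose outcome changes.

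Hence no reduction exists once $L$ is empty. By Corollary~\ref{cor:exists}, no edges remain. So stage~3 starts with a proper coloring, and by Lemma~\ref{lem:reduce} it ends with a proper $3$-coloring of the input graph.

\paragraph{Running time.}
Each reduction removes a vertex, so there are at most $n$ reductions. Each takes constant time in stages~2 and~3 and pushes $O(1)$ edges. The stack starts with at most $3n$ edges, so there are $O(n)$ pops, each followed by at most one constant-time test. The total time and space are $O(n)$.

\paragraph{A precolored face.}
Let $B$ be a precolored facial cycle of length at most five. Mark its vertices, and let $\Test$ ignore reductions that remove a marked vertex. The cycle $B$ remains a face throughout. Indeed, none of its edges is deleted, and each end of a new edge is placed either where a deleted edge was or in a corner of a face containing the pivot.

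When $L$ is empty, Lemma~\ref{lem:exists}, applied with $B$ as the outer face, shows that the component containing $B$ is $B$ itself. By Corollary~\ref{cor:exists}, the other components have no edges. We start stage~3 with the prescribed colors on $B$, and these colors are never changed. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BF} G.~S.~Brodal and R.~Fagerberg,
Dynamic representations of sparse graphs,
\emph{Proc.\ WADS 1999}, Lecture Notes in Comput.\ Sci.\ 1663, 342--351.

\bibitem{CNAO} N.~Chiba, T.~Nishizeki, S.~Abe and T.~Ozawa,
A linear algorithm for embedding planar graphs using PQ-trees,
\emph{J.~Comput.\ System Sci.} 30 (1985), 54--76.

\bibitem{CE} M.~Chrobak and D.~Eppstein,
Planar orientations with low out-degree and compaction of adjacency matrices,
\emph{Theoret.\ Comput.\ Sci.} 86 (1991), 243--266.

\bibitem{Dvo} Z.~Dvo\v{r}\'ak,
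A simplified discharging proof of Gr\"otzsch theorem,
arXiv:1311.7636 (2013).

\bibitem{DKT} Z.~Dvo\v{r}\'ak, K.~Kawarabayashi and R.~Thomas,
Three-coloring triangle-free planar graphs in linear time,
\emph{ACM Trans.\ Algorithms} 7 (2011), Article 41; arXiv:1302.5121.

\bibitem{DKrT} Z.~Dvo\v{r}\'ak, D.~Kr\'al' and R.~Thomas,
Three-coloring triangle-free graphs on surfaces VII. A linear-time algorithm,
arXiv:1601.01197.

\bibitem{Gro} H.~Gr\"otzsch,
Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel,
\emph{Wiss.\ Z.\ Martin-Luther-Univ.\ Halle-Wittenberg Math.-Natur.\ Reihe} 8 (1959), 109--120.

\bibitem{HT} J.~Hopcroft and R.~Tarjan,
Efficient planarity testing,
\emph{J.~ACM} 21 (1974), 549--568.

\bibitem{KY} A.~Kostochka and M.~Yancey,
Ore's conjecture for $k=4$ and Gr\"otzsch's theorem,
\emph{Combinatorica} 34 (2014), 323--329; arXiv:1209.1173.

\bibitem{Kow} \L.~Kowalik,
Fast 3-coloring triangle-free planar graphs,
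\emph{Proc.\ ESA 2004}, Lecture Notes in Comput.\ Sci.\ 3221, 436--447.

\bibitem{Pos} L.~Postle,
Linear-time and efficient distributed algorithms for list coloring graphs on surfaces,
\emph{Proc.\ FOCS 2019}; arXiv:1904.03723.

\bibitem{Tho94} C.~Thomassen,
Gr\"otzsch's 3-color theorem and its counterparts for the torus and the projective plane,
\emph{J.~Combin.\ Theory Ser.~B} 62 (1994), 268--279.

\bibitem{Tho03} C.~Thomassen,
A short list color proof of Gr\"otzsch's theorem,
\emph{J.~Combin.\ Theory Ser.~B} 88 (2003), 189--192.

\end{thebibliography}
\end{document}
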